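\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\Par}{\mathsf P}
\newcommand{\Id}{\mathbf 1}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ran}{Ran}

\title{A Dubail--Read theorem for interacting lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
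Dubail and Read proved that gapped Bloch bands spanned by compactly supported Wannier functions are topologically trivial, so that a gapped Gaussian tensor network has no Hall conductance. We prove a counterpart for interacting spins and fermions on the square lattice, with tensors of arbitrary bond dimension.

Consider a charge-conserving Hamiltonian of finite range, and a periodic tensor network which is an exact eigenstate, at fixed filling, on all large tori. We show that its energy is \emph{exactly} independent of the two magnetic fluxes threading the torus if any one of the following holds: the Hamiltonian is frustration free; the local constraints of the network have few solutions; the tensors are $U(1)$-symmetric. The first two cases require no symmetry of the tensors, and the last two allow arbitrary frustration.

If the network is the unique ground state and the gap stays open under flux insertion, it follows that the many-body Chern number vanishes. The same holds for ground multiplets which are spanned by networks, are exactly degenerate, or have the minimal dimension enforced by a fractional filling.
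\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A gapped family of Bloch bands with non-zero Chern number has no orthonormal basis of exponentially localized Wannier functions. It does have an exponentially localized Parseval frame, which Cornean, Monaco and Moscolari \cite{CMM} construct for Hofstadter-like Hamiltonians. As they point out, exponential decay cannot be improved to compact support, because of a theorem of Dubail and Read \cite{DR}.

The motivation for that theorem is a many-body question. Bands spanned by compactly supported functions are those described by Gaussian \emph{tensor networks}, also called projected entangled pair states. General tensor networks are the standard candidates for describing gapped ground states in two dimensions \cite{CPSV21}, and they describe many topological phases exactly. One would like to know whether quantum Hall phases are among them. The theorem of \cite{DR} says that they are not, as long as the tensors are Gaussian. Hastings \cite{Has} formulated the general problem: can a tensor network be the exact ground state of a local Hamiltonian which is gapped for all fluxes through the torus and has non-zero Chern number? Interacting networks with chiral features are known \cite{PCS}, and they appear to have infinite correlation length. But there are no Bloch bands in the interacting setting, and the proof of \cite{DR} does not apply.

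In this paper we answer the question in the negative for periodic networks, under any one of three alternative hypotheses (Theorems~\ref{thm:flat} and~\ref{thm:Hall}). The Brillouin torus is replaced by the torus of fluxes. Our main statement is that the energy of an exact network does not depend on the fluxes at all, whereas in a general insulator one only expects this dependence to be small. The Chern number then vanishes for the same algebraic reason as for a flat band.

Flux independence is easy to see when the tensors conserve a charge on the bonds \emph{and} the Hamiltonian is their parent Hamiltonian: one twists the bonds, and every term still annihilates the state. The content of the paper is that either assumption, or both, can be dropped. There are two difficulties. A network with definite total charge comes with no local conservation law, so there may be no charge on the bonds to twist. And if the Hamiltonian is frustrated, the eigenvalue equation rests on cancellations between terms all around the torus, which a flux could destroy.

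\subsection{Comparison with the literature}

For free fermions, chiral networks with power-law correlations were found in \cite{DR,WTSC}. The no-go theorem of \cite{DR} was extended to all symmetry classes by Read \cite{Read}, and the related statement on flat bands is due to Chen, Mazaheri, Seidel and Tang \cite{CMST}. Bachmann, Du and Fraas \cite{BDF} recently gave a new proof that periodic frustration-free free fermions have zero Hall conductance, and state the conjecture that this holds for all frustration-free models of finite range. Case (i) of our theorems proves it for the models whose ground state is an exact network.

For interacting systems, the closest result is that of Kapustin and Fidkowski \cite{KF}, who proved that commuting projector Hamiltonians have zero Hall conductance; see also \cite{ZLB}, and \cite{LLMS} for states obeying a strict area law. We take from \cite{KF} the idea of regarding the ground states as an algebraic bundle over the complexified torus of fluxes. Networks depending on the fluxes are already considered in \cite{Has}. Our Hamiltonians need not be commuting or frustration free, and our states may have non-zero correlation length.

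Garre Rubio, Moln\'ar, Schuch and Verstraete \cite{GMSV} proved that an \emph{injective} network is an eigenstate of a local Hamiltonian only if a local telescoping identity holds. Equation~\eqref{eq:local} below is their one-dimensional identity. We prove it for every composition factor of an arbitrary tensor, because the columns of a two-dimensional network need not be injective.

Our results concern exact representations. They are compatible with the approximation of chiral states by networks whose bond dimension grows with the volume \cite{CT}.

\subsection{Structure of the paper}

Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:results} states the results and outlines the argument. Section~\ref{sec:insert} inserts fluxes into a network without symmetry. Sections~\ref{sec:constraints} and~\ref{sec:symmetric} prove Theorem~\ref{thm:flat}, and Section~\ref{sec:Hall} deduces Theorem~\ref{thm:Hall}. The standard facts that we use are stated in the Appendix.

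\section{The reference model: interacting Hamiltonians and tensor networks}\label{sec:model}

Each site of $\Z^2$ carries a finite-dimensional Hilbert space $\Hi$, with an orthonormal basis $\{|s\rangle\}$ and a charge operator $q|s\rangle=q_s|s\rangle$, $q_s\in\Z$. For fermions, all spaces are $\Z_2$-graded by a parity $\Par$, basis vectors have definite parity, and tensor products and contractions obey the usual sign rule. In particular, closing a loop of bonds produces the supertrace $\Str=\Tr(\Par\,\cdot)$. Spin systems are the case $\Par=\Id$, and a reader interested only in them may ignore all parities.

\subsection{Hamiltonians and fluxes}

Let $Q_n:=\{1,\dots,n\}^2$. An operator acting on the sites of $Q_n$ is \emph{neutral} if it is even and commutes with the total charge. The interaction is a neutral self-adjoint operator $h$ on $Q_r$, with $r\ge2$. Examples are Hofstadter-like Hamiltonians with rational flux and finite-range hopping and interactions, a site being a magnetic unit cell. We denote by $\kappa$ the largest change of $\sum_x x_1q_x$ or $\sum_x x_2q_x$, in absolute value, produced by a matrix element of $h$.

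Fix $\Gamma:=L_1\Z\times L_2\Z$ with $\ell:=\min(L_1,L_2)\ge r$. We identify the torus $\Lambda:=\Z^2/\Gamma$ with the rectangle $R:=\{1,\dots,L_1\}\times\{1,\dots,L_2\}$, and set $R_k:=R+(k_1L_1,k_2L_2)$ for $k\in\Z^2$. For fermions we also fix $\epsilon\in\{0,1\}^2$, which selects periodic or antiperiodic boundary conditions.

Let $C$ be neutral on $Q_n$, $n\le\ell$, and let $\theta\in\R^2$. The operator $C_x(\theta)$ on $\Lambda$ is obtained by placing $C$ on $x+Q_n$, conjugating it at each site of each $R_k$ by $\Par^{k\cdot\epsilon}\eu^{\iu (k\cdot\theta)q}$, and reducing the sites modulo $\Gamma$. By neutrality it depends only on $x\in\Lambda$. The Hamiltonian with fluxes $\theta$ is
\[ H(\theta):=\sum_{x\in\Lambda}h_x(\theta). \]
Its entries are Laurent polynomials in $z_i=\eu^{\iu\theta_i}$. Let $T_i(\theta)$ be the unit translation in direction $i$, followed by $\Par^{\epsilon_i}\eu^{\iu\theta_iq}$ on the sites with $x_i=1$. It conjugates $C_x(\theta)$ into $C_{x+e_i}(\theta)$, and so commutes with $H(\theta)$.

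We fix a filling $\nu$ and restrict operators on $\Lambda$ to the even vectors of total charge $N=\nu L_1L_2$. Let $E_1(\theta)\le E_2(\theta)\le\dots$ be the eigenvalues of $H(\theta)$. If
\begin{equation}\label{eq:gap}
E_m(\theta)<E_{m+1}(\theta)\quad\text{for all }\theta\in\R^2,
\end{equation}
then the spectral projection $P(\theta)$ onto the lowest $m$ eigenvalues is real-analytic and periodic. Its Chern number is
\[ c_1(P):=\frac1{2\pi\iu}\int_{[0,2\pi]^2}\mathrm d\theta\;\Tr\big(P\,[\partial_1P,\partial_2P]\big)\in\Z, \]
and $c_1(P)/m$ is the Hall conductance in units of $e^2/h$, as defined in \cite{NTW,AS}.

\subsection{Networks}

A \emph{network} assigns, $\Gamma$-periodically, a finite-dimensional space to each bond of $\Z^2$, and to each site $x$ an even tensor $\sum_sA_x^s\otimes|s\rangle$, where
\[ A_x^s\colon V_{\rm right}\otimes V_{\rm up}\to V_{\rm left}\otimes V_{\rm down} \]
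acts between the spaces of the four bonds at $x$. For a sublattice $\Gamma'\subset\Gamma$ of finite index, contracting all bonds gives a vector $\Psi_{\Gamma'}$ on the \emph{cover} $\Z^2/\Gamma'$. For fermions there are four such vectors, antiperiodic conditions being imposed by inserting $\Par$ on the bonds crossing a closed line. A cover is \emph{rectangular} if $\Gamma'=j_1L_1\Z\times j_2L_2\Z$, and \emph{large} if moreover $j_1$ and $j_2$ are large. We write $\Psi$ for the vector on $\Lambda$ with boundary conditions $\epsilon$.

\begin{definition}
A network is \emph{exact} if $\Psi$ is a non-zero eigenvector of $H(0)$ of charge $N$, and if on every sufficiently large rectangular cover, for each boundary condition, $\Psi_{\Gamma'}$ is either zero or an eigenvector of the Hamiltonian without fluxes, with charge $\nu$ per site.
\end{definition}

The main example is a single tensor, repeated at all sites, which produces a ground state of filling $\nu$ on all large tori. Then $\Lambda$ can be any large torus. We let the tensors depend on the site in order to include the further ground states of topologically ordered models, which are obtained by inserting strings of operators on the bonds \cite{SCP}.

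\begin{definition}
A neutral operator $C$ on $Q_n$ is a \emph{constraint} of a finite family of networks if $C_x(0)\Psi_{\Gamma'}=0$ for each network, all $x$, and all sufficiently large rectangular covers with any boundary condition.

A network is \emph{symmetric} if the bonds carry, $\Gamma$-periodically, even diagonalizable operators $J$ with
\begin{equation}\label{eq:sym}
(J_{\rm left}+J_{\rm down})A_x^s-A_x^s(J_{\rm right}+J_{\rm up})=(q_s-\nu)A_x^s .
\end{equation}
\end{definition}

For instance, the local term of a parent Hamiltonian \cite{CPSV21} of an exact network gives a constraint after averaging over the group generated by the charge. The averaging can only shrink its kernel.

\section{Interacting setting: results for exact networks}\label{sec:results}

\begin{theorem}\label{thm:flat}
Consider finitely many exact networks, and let $\V$ be the span of their vectors $\Psi$. Assume \emph{one} of the following.
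\begin{enumerate}[label=(\roman*)]
\item The Hamiltonian is frustration free: $h-e\Id$ is a constraint for some $e\in\R$.
\item There is a constraint $p\ge0$ on some $Q_n$ such that $d:=\dim\ker\sum_{x\in\Lambda}p_x(0)$ satisfies $n+(2r+\kappa)d\le\ell$.
\item The networks are symmetric.
\end{enumerate}
Then every eigenvalue of $H(0)|_\V$ is an eigenvalue of $H(\theta)$ for all $\theta\in\R^2$, with at least the same multiplicity.
\end{theorem}

\begin{theorem}\label{thm:Hall}
In the situation of Theorem~\ref{thm:flat}, assume \eqref{eq:gap} and $\{0\}\ne\V\subset\Ran P(0)$. If $m=1$, then
\[ c_1(P)=0. \]
For $m>1$ the same conclusion holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the networks span $\Ran P(0)$;
\item $E_1(\theta)=E_m(\theta)$ for all $\theta$;
\item the fraction $N/L_1=\nu L_2$, in lowest terms, has denominator $m$.
\end{enumerate}
\end{theorem}

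The gap is needed on a single torus, with no lower bound on its size, and no gap is assumed for open boundary conditions.

Hypothesis (ii) holds on all large square tori whenever some parent Hamiltonian has $o(\ell)$ ground states. This includes injective and $G$-injective tensors, for which that number is bounded \cite{SCP,CPSV21}. The parent Hamiltonian may be gapless and unrelated to $h$. Hypothesis (iii) is the usual way of building charge conservation into a network, and here nothing is assumed about parent Hamiltonians.

In case (c) one network suffices, and no exact degeneracy is assumed. This is the situation of a spin-$\frac12$ chiral spin liquid with one spin per site ($m=2$, $L_2$ odd), and of a Laughlin-type fractional Chern insulator with $\nu=1/m$ and $L_2$ prime to $m$.

\begin{remark}[What is not covered]
Some hypothesis on covers is necessary, since every even vector on a single torus is a network of large bond dimension. We do not know whether Theorem~\ref{thm:flat} remains true when (i), (ii) and (iii) all fail. We also do not treat multiplets outside (a)--(c), interactions of infinite range, or chiral phases without a conserved charge.
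\end{remark}

The argument runs as follows.
\begin{description}[leftmargin=4em]
\item[Step 1] Unroll the torus to an infinite cylinder in an arbitrary rational direction. The network becomes a representation of an algebra. Even if the tensors have no symmetry, its composition factors are invariant under charge rotations. This lets us insert a flux along the corresponding line in the torus of fluxes, preserving all constraints.
\item[Step 2] These lines are dense, so the twisted constraints can be solved for all $\theta$. This settles (i).
\item[Step 3] The commutator of $H$ with a constraint is a constraint. Under (ii) this gives a small $H(\theta)$-invariant subspace which depends rationally on $z$. The coefficients of its characteristic polynomial are Laurent polynomials of sublinear growth, hence constants.
\item[Step 4] Under (iii), we show that a matrix product eigenvector on all long rings can be twisted on every ring longer than the range of the interaction. We apply this first to the columns and then to the rows.
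\item[Step 5] An isolated constant eigenvalue of a Laurent polynomial matrix has zero Chern number.
\end{description}

\section{Proof of Theorem~\ref{thm:flat}: flux insertion without symmetry}\label{sec:insert}

In this Section we consider one exact network of the family. For fermions, we absorb the parities which implement $\epsilon$ into the tensors along the boundary of $R$. On a cover, further parities may be inserted along closed lines. Since the tensors are even, moving such lines changes the vector only by on-site parities, so the result is always one of the four vectors $\Psi_{\Gamma'}$ up to on-site parities. A local operator is applied after moving the lines off its square, which agrees with the definition of $C_x(0)$.

\begin{lemma}\label{lem:lift}
On every cover, rectangular or not, $\Psi_{\Gamma'}$ has charge $\nu$ per site, and is annihilated by all translates of every constraint on $Q_n$, $n\le\ell$.
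\end{lemma}

\begin{proof}
An amplitude of $\Psi_{\Gamma'}$, or of $C_x\Psi_{\Gamma'}$, in the product basis is the value of a closed network on $\Z^2/\Gamma'$. Suppose that it is not zero. Choose a basis of $\Gamma'$ of the form $(\alpha,0),(\beta,\gamma)$. Unrolling the network along the second vector, we write its value as the trace or supertrace of a transfer matrix $M$. Thus $M$ is not nilpotent.

By Lemma~\ref{lem:powers}, $\Tr M^j\ne0$ for arbitrarily large multiples $j$ of $\alpha$. Up to a sign, $\Tr M^j$ is the value of the periodically repeated network on the cover generated by $(\alpha,0)$ and $j(\beta,\gamma)$, for some boundary condition. This cover is rectangular. Repeating the argument along the first vector, we find arbitrarily large rectangular covers on which the repeated network has non-zero value.

For an amplitude of $\Psi_{\Gamma'}$, exactness now shows that the configuration has charge $\nu$ per site. For an amplitude of $C_x\Psi_{\Gamma'}$, the repeated network is an amplitude of the vector obtained by applying disjoint translates of $C$ on the large cover. That vector is zero, a contradiction.
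\end{proof}

\begin{proposition}\label{prop:insert}
Let $a=(a_1,a_2)$ be a pair of coprime positive integers. There are vectors $\Phi(t)$ on $\Lambda$, $t\in\R$, such that $\Phi(t)\to\Psi$ as $t\to0$ and
\[ C_x(ta)\,\Phi(t)=0 \]
for all $x\in\Lambda$ and every constraint $C$ on $Q_n$, $n\le\ell$.
\end{proposition}

\begin{proof}
\textsl{Step 1: cuts of a cylinder.} Define the surjection $\pi\colon\Gamma\to\Z$ by $\pi(k_1L_1,k_2L_2):=k\cdot a$. The network lives on the cylinder $\Z^2/\ker\pi$, whose sites we identify with $R\times\Z$ through $y+\gamma\mapsto(y,\pi(\gamma))$, for $y\in R$ and $\gamma\in\Gamma$.

For $f\colon R\to\Z$, let $V_f$ be the tensor product of the finitely many open bonds of the half-cylinder $\{(y,j):j\ge f(y)\}$. By periodicity we identify $V_{f+1}$ with $V_f$. Let $\delta_y$ be the indicator function of $y$. Attaching the tensor at the site $(y,f(y))$, with physical index $s$, gives a map
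\[ A_y^s(f)\colon V_{f+\delta_y}\to V_f, \]
which we call an \emph{arrow}.

Keep only those $f$ with $\max f-\min f\le a_1+a_2+1$. There are finitely many of them modulo constants. On the finite-dimensional space $\bigoplus_fV_f$, the arrows, the projections onto the summands and the parity define a representation $A$ of the free algebra on these symbols. Let $A^t$ be the representation in which every arrow with index $s$ is multiplied by $\eu^{\iu t(q_s-\nu)}$.

\textsl{Step 2: symmetry of the composition factors.} A monomial has zero trace unless its arrows form a closed path. A closed path attaches the same number $j$ of sites over every $y\in R$. If $j\ge1$, its trace is, up to a sign, an amplitude of $\Psi_{\Gamma'}$ with $\Gamma'=\pi^{-1}(j\Z)$. By Lemma~\ref{lem:lift} it vanishes unless the numbers $q_s-\nu$ along the path add up to zero. Hence $A^t$ and $A$ have the same traces, and by Lemma~\ref{lem:density} the same composition factors.

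Let $B=\bigoplus_fB_f$ be one of these factors. For every $t$, the representation $B^t$ is isomorphic to one of finitely many non-isomorphic factors $B'$. The sets $\{t:B^t\simeq B'\}$ are disjoint, and they are closed because they are defined by equalities of traces. Since $\R$ is connected, $B^t\simeq B$ for all $t$. So there are even invertible operators $W_f(t)$ on $B_f$ with
\begin{equation}\label{eq:W}
W_f(t)\,B_y^s(f)=\eu^{\iu t(q_s-\nu)}\,B_y^s(f)\,W_{f+\delta_y}(t).
\end{equation}
If $W(t)=\bigoplus_fW_f(t)$ is scaled to have norm one, each of its limit points as $t\to0$ is a scalar by Schur's lemma. After a further rescaling we may therefore assume $W(t)\to\Id$.

\textsl{Step 3: the twisted vector.} For $0\le f\le a_1+a_2$, let $M_f\colon B_{f+1}\to B_f$ be the product of arrows which attaches the whole layer $\{(y,f(y))\}_{y\in R}$, with the physical indices left open. All intermediate cuts are among those we kept. The product does not depend on the order of the sites, because this is true in $A$. Define a vector on $R$ by
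\[ \Phi_f:=\Str\big(W_f(t)M_f\big). \]

If $f+\delta_y\le a_1+a_2$, then $M_f=B_y(f)\,Y$ and $M_{f+\delta_y}=Y\,B_y(f)$, where $Y$ attaches the sites of the layer other than $y$. Equation~\eqref{eq:W} and cyclicity give $\Phi_f=\eu^{\iu t(q_y-\nu)}\Phi_{f+\delta_y}$, where $q_y$ is the charge operator at $y$. Raising one value at a time, we obtain
\begin{equation}\label{eq:gauge}
\Phi_0=U_f\,\Phi_f,\qquad U_f:=\exp\Big(\iu t\sum_{y\in R}f(y)(q_y-\nu)\Big).
\end{equation}

\textsl{Step 4: the constraints.} Take $x$ with $0\le x_i<L_i$. For each $y\in R$ there is a unique $k\in\{0,1\}^2$ with $y+(k_1L_1,k_2L_2)\in x+R$; set $f(y):=k\cdot a$. The layer of $f$ is the image of $x+R$, so it contains the square $x+Q_n$. Moreover $C_x(ta)=U_f\,C_x(0)\,U_f^{-1}$.

Apply $C_x(0)$ to the physical indices of this layer, and let $X$ be any component of the result. It is a linear combination of closed paths. For every monomial $Y$, the trace of $XY$ in the representation $A$ is either trivially zero or, up to a sign, an amplitude of a translate of $C$ applied to some $\Psi_{\Gamma'}$. It vanishes by Lemma~\ref{lem:lift}. By Lemma~\ref{lem:density}, $X$ acts as zero on $B$. Hence $C_x(0)\Phi_f=0$, and \eqref{eq:gauge} gives $C_x(ta)\Phi_0=0$.

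Let $\Phi(t)$ be the sum of the vectors $\Phi_0$ over the factors of a composition series, projected onto charge $N$. It satisfies the twisted constraints, since these are neutral. As $t\to0$ it converges to the supertrace of the layer $f=0$ in $A$, which is $\Psi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}(i) and (ii): an invariant subspace}\label{sec:constraints}

For $n\le\ell$, the constraints on $Q_n$ form a left ideal in the finite-dimensional $C^*$-algebra of neutral operators. This ideal is generated by an orthogonal projection $p^{(n)}$. The space
\[ \K_n(\theta):=\ker\sum_{x\in\Lambda}p^{(n)}_x(\theta) \]
consists of the vectors annihilated by all twisted constraints on $Q_n$, and it decreases with $n$.

By considering minors, we find a non-zero Laurent polynomial $G$ such that, wherever $G\ne0$, each $\dim\K_n(\theta)$ takes its minimal value $d_n$. We call such $\theta$ \emph{generic}. Choose coprime positive $a_1,a_2$ such that the numbers $k\cdot a$ are distinct for the monomials $z^k$ of $G$. Then $ta$ is generic for all small $t\ne0$. By Proposition~\ref{prop:insert}, $d_n\ge1$, and every limit point of $\K_n(ta)$ in the Grassmannian, as $t\to0$, contains $\V$.

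\begin{lemma}\label{lem:inv}
Under \textup{(i)} or \textup{(ii)} there is $n'\le\ell$ such that, for generic $\theta$, the space $\K_{n'}(\theta)$ is invariant under $H(\theta)$, and the characteristic polynomial $\varphi$ of the restriction does not depend on $\theta$.
\end{lemma}

\begin{proof}
Under (i) take $n'=r$: on $\K_r(\theta)$ the operator $H(\theta)$ equals $eL_1L_2$. Now assume (ii).

\textsl{Step 1: invariance.} We claim that
\begin{equation}\label{eq:inv}
H(\theta)\,\K_{j+2r}(\theta)\subset\K_j(\theta)\qquad\text{if }j+2r\le\ell .
\end{equation}
Place $p^{(j)}$ at the centre of $Q_{j+2r}$, and let $C$ be its commutator with the sum of the translates of $h$ contained in $Q_{j+2r}$. These include all translates which meet the central square, so
\[ \big[p^{(j)}_x(\theta),H(\theta)\big]=C_{x-(r,r)}(\theta). \]
The same identity holds on large covers. There $\Psi_{\Gamma'}$ is zero or an eigenvector of the Hamiltonian, and it is annihilated by $p^{(j)}_x(0)$. Thus $C$ is a constraint. A vector $\phi\in\K_{j+2r}(\theta)$ is annihilated both by $p^{(j)}_x(\theta)$ and by the commutator, whence $p^{(j)}_x(\theta)H(\theta)\phi=0$. This proves \eqref{eq:inv}.

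With $n$ and $d$ as in (ii), the $d+1$ integers $d_n\ge d_{n+2r}\ge\dots\ge d_{n+2rd}$ lie between $1$ and $d$. So $d_{n'}=d_{n'+2r}\le d$ for some $n'\le\ell-2r$. For generic $\theta$ we get $\K_{n'}(\theta)=\K_{n'+2r}(\theta)$, and this space is invariant by \eqref{eq:inv}.

\textsl{Step 2: growth.} Regard $H$ as a Laurent polynomial in $z\in(\C\setminus\{0\})^2$. The space $\K_{n'}$ is the kernel of a Laurent polynomial matrix, so it has a basis of rational functions of $z$. Hence $\varphi(E;z)$ is a monic polynomial in $E$, with rational coefficients, which divides $\det(E-H(z))$. By Gauss's lemma, the coefficients of $\varphi$ and of the quotient are Laurent polynomials. In particular the roots of $\varphi(\,\cdot\,;z)$ are eigenvalues of $H(z)$ for every $z$.

Choose roots $\zeta_i$ with $\zeta_i^{L_i}=z_i$, and conjugate $H(z)$ by $\prod_{x\in R}(\zeta_1^{x_1}\zeta_2^{x_2})^{q_x}$. This spreads the twist uniformly: every matrix element of every $h_x(0)$ is now multiplied by $\zeta_1^{k_1}\zeta_2^{k_2}$ with $|k_i|\le\kappa$. The eigenvalues of $H(z)$ are therefore bounded by a constant times
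\[ \prod_{i=1,2}\max\big(|z_i|,|z_i|^{-1}\big)^{\kappa/\ell}. \]
The coefficients of $\varphi$ are elementary symmetric functions of at most $d$ eigenvalues, so they obey a bound of the same form with exponent $d\kappa/\ell<1$. By Cauchy's estimates, a Laurent polynomial with this growth is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat} in cases (i) and (ii)]
A limit point of $\K_{n'}(ta)$ as $t\to0$ is invariant under $H(0)$, with characteristic polynomial $\varphi$, and contains the invariant subspace $\V$. So the characteristic polynomial of $H(0)|_\V$ divides $\varphi$. In turn, $\varphi$ divides $\det(E-H(\theta))$ for generic $\theta$, and by continuity for all $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}(iii): symmetric networks}\label{sec:symmetric}

\subsection{The 1D case}

Let $\F$ be the free algebra on a finite alphabet, and let $\F_L$ be the span of the words of length $L$. We identify a vector on a ring of $L$ sites with its amplitudes, that is, with a linear functional on $\F_L$. Square matrices $A^s$ define a representation $A$ of $\F$. Let $h$ be an operator on the first $r\ge2$ sites, and define $\hat h\colon\F_r\to\F_r$ by $(h\psi)(bc)=\psi(\hat h(b)c)$.

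A \emph{twist} is a family of non-zero numbers $\chi(s)$, extended multiplicatively to words, such that $h$ commutes with multiplication by $\chi$. Set
\[ (T_\chi\psi)(s_1\cdots s_L):=\chi(s_1)\,\psi(s_2\cdots s_Ls_1),\qquad H_L^\chi:=\sum_{x=0}^{L-1}T_\chi^x\,h\,T_\chi^{-x}, \]
and write $H_L$ when $\chi\equiv1$.

\begin{proposition}\label{prop:1D}
Suppose that for all large $L$ the vector $\psi_L(u):=\Tr A(u)$ is zero or an eigenvector of $H_L$. Then there is a number $e$ with the following property. If $\chi$ is a twist and $W$ is an invertible diagonalizable matrix with $WA^s=\chi(s)A^sW$ for all $s$, then $\psi^W_L(u):=\Tr(WA(u))$ satisfies
\[ H_L^\chi\,\psi_L^W=eL\,\psi_L^W\qquad\text{for every }L\ge r. \]
\end{proposition}

It is essential below that the threshold $L\ge r$ does not depend on the size of the matrices.

\begin{proof}
A \emph{window} is a set of $r$ consecutive positions in a word or in a cyclic word. Let $D\colon\F\to\F$ be the linear map which applies $\hat h$ to each window of a non-cyclic word and sums the results. If $b$ is a combination of words of length at least $r-1$, no window of $abc$ meets both $a$ and $c$. Hence
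\begin{equation}\label{eq:D}
D(abc)=D(ab)\,c+a\,D(bc)-a\,D(b)\,c .
\end{equation}

\textsl{Step 1: the energy is extensive.} Apply Lemma~\ref{lem:canon}, with block length $g\ge r$. Fix $\alpha$, and choose $p\in\F_g$ with $B_\alpha(p)=\Id$ and $B_{\alpha'}(p)=0$ for $\alpha'\ne\alpha$. The element $y:=D(p^2)-p\,D(p)$ collects the windows which start in the first block. For $j\ge3$,
\[ \psi_{jg}(p^j)=c_\alpha(j)\Tr B_\alpha(p),\qquad (H_{jg}\psi_{jg})(p^j)=j\,\psi_{jg}(y\,p^{j-2})=j\,c_\alpha(j)\Tr B_\alpha(y). \]
So, if $j$ is large and $c_\alpha(j)\ne0$, the eigenvalue is $e_\alpha jg$ with $e_\alpha$ independent of $j$. By Lemma~\ref{lem:powers} there is a large $j$ for which all $c_\alpha(j)$ are non-zero. Thus the $e_\alpha$ have a common value $e$; if there are no blocks, take $e=0$.

Replace $h$ by $h-e$. Then $H_L\psi_L=0$ for all large multiples $L$ of $g$. For the matrices $\bigoplus_{\omega^g=1}\omega A^s$, whose vectors vanish unless $g$ divides $L$, this equation holds for all $L\ge L_0$, with some $L_0\ge r$. Their composition factors include those of $A$.

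\textsl{Step 2: a local identity.} We show that for every composition factor $B$ of $A$ there is a matrix-valued linear map $\beta$ on $\F_{r-1}$ such that
\begin{equation}\label{eq:local}
B\big(\hat h(s_1\cdots s_r)\big)=B^{s_1}\beta(s_2\cdots s_r)-\beta(s_1\cdots s_{r-1})\,B^{s_r}.
\end{equation}
If all $B^s$ vanish, take $\beta=0$. Otherwise we use the direct sum from Step~1. Its vectors are combinations, with positive integer coefficients, of the vectors of its non-isomorphic factors. Lemma~\ref{lem:density}, applied to these factors and to the representation in which all letters act as zero, gives an element of $\F$ without constant term which acts as $\Id$ on $B$ and as zero on the other factors. Let $p$ be its $L_0$-th power. All words in $p$ have length at least $L_0$.

Let $u,v\in\F$, where $u$ has no constant term and $B(u)=0$. Evaluate the equations $H_L\psi_L=0$, summed over $L\ge L_0$, on $pupvp$. Every cyclic window misses one of the three copies of $p$, so only the factor $B$ contributes. The windows which miss $u$ contribute zero, and the others lie inside $pup$. Therefore $\Tr\big(B(D(pup))B(v)\big)=0$. Since $B(v)$ is arbitrary, $B(D(pup))=0$. It follows that
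\[ \Theta(B(u)):=B(D(pup)),\qquad u\text{ without constant term}, \]
is a well-defined linear map on the full matrix algebra.

Apply \eqref{eq:D} to $(a,b,c)=(pu,p,u'p)$. With $M:=B(D(p))$, we obtain for all matrices $X,X'$
\[ \Theta(XX')=\Theta(X)X'+X\Theta(X')-XMX'. \]
This says that $X\mapsto\Theta(X)-XM$ is a derivation. Derivations of a matrix algebra are inner, so $\Theta(X)=KX+XK'$ for some matrices $K,K'$. For words $b$ of length at least $r-1$, put
\[ \beta(b):=B(D(pb))-KB(b),\qquad \beta'(b):=B(D(bp))-B(b)K'. \]
Equation~\eqref{eq:D} with $a=c=p$ gives $\beta(b)+\beta'(b)=B(D(b))$. On words of length $r-1$ this reads $\beta'=-\beta$. For $b=s_1\cdots s_r$ we have $D(b)=\hat h(b)$, and the definitions give
\[ \beta(b)=\beta(s_1\cdots s_{r-1})B^{s_r}+B(\hat h(b)),\qquad \beta'(b)=B^{s_1}\beta'(s_2\cdots s_r)+B(\hat h(b)). \]
Adding these two equations yields \eqref{eq:local}.

\textsl{Step 3: twisting.} Take a composition series for the algebra generated by $W$ and the $A^s$. Traces add up over its factors, so it suffices to treat one factor, which we again call $B$. If $V_0$ is a minimal non-zero subspace invariant under the $B^s$, so is each $W^jV_0$, and these subspaces span the factor. Hence $B$ is a direct sum of composition factors of $A$, and \eqref{eq:local} has a solution $\beta$.

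The transformation $F\mapsto\big(u\mapsto\chi(u)^{-1}WF(u)W^{-1}\big)$ on matrix-valued functions of words is diagonalizable. It fixes $B$, and it fixes $B\circ\hat h$ because $\chi$ is a twist. Projecting \eq:dummy

Let $L\ge r$ and define $\Xi(s_1\cdots s_L):=\Tr\big(W\beta(s_1\cdots s_{r-1})B(s_r\cdots s_L)\big)$. By cyclicity of the trace, $T_\chi\psi_L^W=\psi_L^W$ and $T_\chi^L\Xi=\Xi$, while \eqref{eq:local} gives $h\psi_L^W=T_\chi\Xi-\Xi$. Therefore
\[ H_L^\chi\psi_L^W=\sum_{x=0}^{L-1}T_\chi^x\,(T_\chi\Xi-\Xi)=T_\chi^L\Xi-\Xi=0.\qedhere \]
\end{proof}

\subsection{From columns to rows}

Given a symmetric network, let $\Psi(\theta)$ be obtained from $\Psi$ by inserting $\eu^{\iu\theta_iJ}$ on the bonds which close the torus in direction $i$. The same definition applies to rectangular covers.

We first explain how Proposition~\ref{prop:1D} applies in one direction, say the first, when the height and the twist in the other direction are fixed. The letters are the configurations of a column. The local term is the sum of the vertical translates of $h$, which is neutral and acts on $r$ columns. Contracting the column at $x\in\Z/L_1\Z$ gives maps $U_{x+1}\to U_x$ between products of horizontal bond spaces. Let $A^s$ be their direct sum, acting on $\bigoplus_xU_x$. Then $\Tr A(u)$ vanishes unless the length of $u$ is a multiple of $L_1$, in which case it is the sum of $L_1$ translates of the vector of the network. If that vector is an eigenvector, so are its translates, with the same eigenvalue.

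For fermions, the ordinary trace corresponds to antiperiodic conditions. On even vectors, moving a column $s$ past all the others produces the parity of $s$ as a sign. So the antiperiodic translation is the ordinary shift of words, and the periodic one is the shift twisted by parity.

For $\omega^{L_1}=1$, set
\[ W:=\bigoplus_x\omega^x\,\Par^{1+\epsilon_1}\eu^{\iu\theta_1J}, \]
where $J$ is the total bond charge on $U_x$. Summing \eqref{eq:sym} over a column, we get $WA^s=\chi(s)A^sW$. Here $\chi(s)$ is a constant, which drops out of $H_L^\chi$, times the eigenvalue of $\Par^{1+\epsilon_1}\eu^{\iu\theta_1q}$ on the column configuration $s$. Thus $H^\chi_L$ is, on even vectors, the Hamiltonian with flux $\theta_1$. Averaging $\omega^{-1}\psi_L^W$ over $\omega$ selects the summand $U_1$, which gives the twisted vector of the network.

\begin{proof}[Proof of Theorem~\ref{thm:flat} in case (iii)]
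Fix one network. Let $\Psi_j(\theta_1)$ be its vector on the torus of sides $L_1\times jL_2$ with fluxes $(\theta_1,0)$, antiperiodic in the second direction for fermions. For large $j$, exactness provides the hypothesis of Proposition~\ref{prop:1D} for the columns of height $jL_2$. Since $L_1\ge r$, the vector $\Psi_j(\theta_1)$ is zero or an eigenvector of the twisted Hamiltonian, with an eigenvalue $\lambda_j$ which does not depend on $\theta_1$.

For fixed $\theta_1$, this statement for all large $j$ is the hypothesis of Proposition~\ref{prop:1D} for the twisted rows of length $L_1$. We obtain a number $e(\theta_1)$ such that
\[ H(\theta)\Psi(\theta)=e(\theta_1)L_2\,\Psi(\theta)\quad\text{for all }\theta_2, \]
and such that $e(\theta_1)jL_2=\lambda_j$ whenever $j$ is large and $\Psi_j(\theta_1)\ne0$.

Because $\Psi\ne0$, some product of $L_2$ row matrices is not nilpotent. By Lemma~\ref{lem:powers} there is a large $j$ with $\Psi_j(0)\ne0$. Hence $e(\theta_1)$ is constant near $\theta_1=0$.

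Choose networks whose vectors form a basis of $\V$. For $\theta$ near $0$, their twisted vectors are linearly independent eigenvectors with unchanged eigenvalues. So the characteristic polynomial of $H(0)|_\V$ divides $\det(E-H(\theta))$ for such $\theta$. The remainder of this division is a trigonometric polynomial in $\theta$, and therefore vanishes identically.
\end{proof}

\section{Proof of Theorem~\ref{thm:Hall}: vanishing of the Chern number}\label{sec:Hall}

The first Lemma is the algebraic fact behind \cite{CMST,DR,KF}. We include its short proof.

\begin{lemma}\label{lem:flat}
Let $M(z)$ be a matrix of Laurent polynomials which is self-adjoint and of constant rank $\rho$ for $|z_1|=|z_2|=1$. Then the bundle $\ker M$ over this torus has zero Chern number.
\end{lemma}

\begin{proof}
We may assume $\rho\ge1$. The rank of $M$ over $\C(z_1,z_2)$ is also $\rho$, so the exterior power $\bigwedge^\rho M$ has rank one. Divide one of its non-zero columns by the greatest common divisor of its entries, and call the result $\xi$. By unique factorization, every column is a Laurent polynomial multiple of $\xi$. On the torus $\bigwedge^\rho M$ never vanishes, so neither does $\xi$. Thus $\xi$ trivializes the determinant line bundle of $\Ran M$, and $c_1(\ker M)=-c_1(\Ran M)=0$.
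\end{proof}

The second Lemma is an exact version of the momentum counting argument of Oshikawa \cite{Osh}.

\begin{lemma}\label{lem:LSM}
If a number $E$ is an eigenvalue of $H(\theta)$ for all $\theta$, then its multiplicity is always at least the denominator of $N/L_1$.
\end{lemma}

\begin{proof}
The operator $S(\theta):=\eu^{-\iu\theta_1N/L_1}T_1(\theta)$ commutes with $H(\theta)$ and satisfies $S(\theta)^{L_1}=\Id$. Its spectral projections $\Pi_\omega(\theta)$, $\omega^{L_1}=1$, are real-analytic on $\R^2$. So are the functions
\[ F_\omega:=\det\big((H-E)\Pi_\omega+\Id-\Pi_\omega\big), \]
whose product is $\det(H-E)\equiv0$. Hence some $F_\omega$ vanishes identically. The shift $\theta_1\mapsto\theta_1+2\pi$ leaves $H$ unchanged and multiplies $S$ by $\eu^{-2\pi\iu N/L_1}$. So $F_{\omega'}\equiv0$ for every $\omega'=\omega\,\eu^{2\pi\iu jN/L_1}$, $j\in\Z$, and each of the corresponding eigenspaces of $S$ contains an eigenvector of energy $E$.
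\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hall}]
If $m=1$ we are in case (a). By \eqref{eq:gap}, the polynomial $\varphi_\theta(E):=\prod_{j\le m}(E-E_j(\theta))$ has real-analytic coefficients. By Theorem~\ref{thm:flat}, the eigenvalues of $H(0)|_\V$ remain eigenvalues of $H(\theta)$. For $\theta$ near $0$ they lie below $E_{m+1}(\theta)$.

They then account for all $m$ roots of $\varphi_\theta$: in case (a) because $\dim\V=m$, in case (b) because the roots coincide, and in case (c) by Lemma~\ref{lem:LSM}. So $\varphi_\theta=\varphi_0$ near $\theta=0$, and by analyticity everywhere. Together with \eqref{eq:gap}, this gives
\[ \Ran P(\theta)=\ker\varphi_0(H(\theta))\quad\text{for all }\theta . \]
Lemma~\ref{lem:flat}, applied to $M=\varphi_0(H)$, yields $c_1(P)=0$.
\end{proof}

\begin{remark}
For $m=1$, the adjugate of $H(\theta)-E_1$ has rank one everywhere, and its range is the ground state. The factorization in the proof of Lemma~\ref{lem:flat} shows that the ground state can be chosen as a nowhere vanishing trigonometric polynomial in $\theta$. This is the many-body counterpart of a compactly supported Wannier function, with the fluxes in the role of the crystal momentum.
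\end{remark}

\appendix
\section{Standard tools}

\begin{lemma}\label{lem:powers}
Given finitely many non-zero complex numbers, there are arbitrarily large $j$, divisible by any prescribed positive integer, for which all their $j$-th powers have positive real part. In particular, a matrix $M$ which is not nilpotent satisfies $\Tr M^j\ne0$ for arbitrarily large such $j$.
\end{lemma}

This is Dirichlet's simultaneous approximation theorem, applied to the arguments of the numbers.

\begin{lemma}\label{lem:density}
Let $B_1,\dots,B_k$ be non-isomorphic, irreducible, finite-dimensional representations of a unital complex algebra. Then $X\mapsto(B_1(X),\dots,B_k(X))$ maps onto the product of the full matrix algebras. Consequently, finite-dimensional representations with the same traces have the same composition factors. Moreover, if $\Tr A(XY)=0$ for all $Y$, then $X$ acts as zero on every composition factor of $A$.
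\end{lemma}

The first statement is the Jacobson density theorem. The other two follow by testing against elements which vanish on all factors but one.

\begin{lemma}[{Canonical form, \cite[Sec.~2.3]{CPSV17} and \cite[Sec.~IV]{CPSV21}}]\label{lem:canon}
Let $\{A^s\}$ be a finite family of square matrices. There is an integer $g$, which can be taken arbitrarily large, and a finite, possibly empty, family of linear maps $B_\alpha$ from $\F_g$ to full matrix algebras, such that $\bigoplus_\alpha B_\alpha$ is onto and
\[ \Tr A(u_1\cdots u_j)=\sum_\alpha c_\alpha(j)\,\Tr\big(B_\alpha(u_1)\cdots B_\alpha(u_j)\big)\qquad\text{for }u_1,\dots,u_j\in\F_g . \]
Here $c_\alpha(j)=\sum_i\mu_{\alpha,i}^{\,j}$, for a non-empty finite family of non-zero numbers $\mu_{\alpha,i}$.
\end{lemma}

In Section~\ref{sec:symmetric}, the maps $B_\alpha$ are extended multiplicatively to $\F_{jg}$.

\medskip
\noindent\textbf{Correction to the text.} In Step~3 of the proof of Proposition~\ref{prop:1D}, the broken sentence beginning with ``Projecting'' should read as follows. The right-hand side of \eqref{eq:local} is linear in $\beta$ and intertwines this transformation, so the component of $\beta$ in the eigenspace of eigenvalue $1$ is again a solution. We may therefore assume that $W\beta(u)=\chi(u)\beta(u)W$ for all words $u$ of length $r-1$.

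\end{document}
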